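\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GT}{\mathrm{GT}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\lam}{\lambda}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Diameter and Skeleton Automorphisms of Gelfand-Tsetlin Polytopes of Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, with one exception, every automorphism of the 1-skeleton of a type A Gelfand-Tsetlin polytope extends to its face lattice. We also find the diameter of every symplectic and orthogonal Gelfand-Tsetlin polytope and, apart from fifteen small orthogonal cases, the automorphism groups of its face lattice and its 1-skeleton.
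\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A Gelfand-Tsetlin (GT) polytope $\GT_\lam$ consists of the real arrays with top row $\lam$ in which consecutive rows interlace, as in Figure~\ref{fig}. There is one family for each series of classical groups: type A for $GL_N$, type C for $Sp_N$ with $N$ even, and type O for $SO_N$, which covers the Lie types B and D. The integer arrays index bases of the irreducible representations of these groups \cite{Mol}.

\begin{figure}[h]
\[
\setlength{\arraycolsep}{1pt}
\begin{matrix}
\lam_1&&\lam_2&&\lam_3\\
&z_{2,1}&&z_{2,2}\\
&&z_{1,1}\\ {}
\end{matrix}
\qquad\qquad
\begin{matrix}
\lam_1&&\lam_2\\
&z_{3,1}&&z_{3,2}\\
&&z_{2,1}\\
&&&z_{1,1}
\end{matrix}
\qquad\qquad
\begin{matrix}
\lam_1&&\lam_2\\
&z_{4,1}&&|z_{4,2}|\\
&&z_{3,1}\\
&&&|z_{2,1}|
\end{matrix}
\]
\caption{Arrays for $GL_3$, $Sp_4$ and $SO_5$. The displayed numbers are nonnegative and weakly decrease from left to right along diagonals.}
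\label{fig}
\end{figure}

Gao, Krakoff and Yang \cite{GKY} computed the diameter of the 1-skeleton and the automorphism group of the face lattice in type A. They also asked how this group compares with the automorphism group of the 1-skeleton. The two agree for simple polytopes \cite{BM}, but GT polytopes are rarely simple. They reported a discrepancy when $\lam$ has two distinct parts, each repeated three times, and suggested on numerical evidence that no other $\lam$ with two distinct parts gives one. We prove this for any number of distinct parts. We then extend the diameter and automorphism theorems to the other classical groups. In type O the two automorphism groups differ infinitely often.

Our notation is as follows.
\begin{itemize}
\item Put $n=\lfloor N/2\rfloor$. The sequence $\lam$ is weakly decreasing, nonnegative and nonzero, and we pad it with zeros. In type A it has length $N$ and is translated so that $\lam_N=0$. Otherwise it has length $n$.
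\item The \emph{descents} $s=(s_1<\dots<s_k)$ are the indices $j$ with $\lam_j>\lam_{j+1}$. Put $s_0=0$. Put $s_{k+1}=N$ in types A and C, and $s_{k+1}=N-s_k-1$ in type O.
\item We write $P=\GT_\lam$ and $G$ for its 1-skeleton. The automorphisms of the face lattice, called \emph{combinatorial}, form a subgroup $\Aut(P)$ of $\Aut(G)$.
\item Let $r_1$ count the $i\in\{1,\dots,k\}$ with $s_i-s_{i-1}\ge2$ and $s_{i+1}-s_i\ge2$. Let $\Sigma$ be the symmetric group $S_{s_2-1}$ if $s_1=1$, and the trivial group otherwise.
\end{itemize}

In type A with $N\ge3$ the diameter is $2k-\delta_{1,s_1}-\delta_{N-1,s_k}$, where $\delta$ is the Kronecker delta \cite[Theorem 1.1]{GKY}. Our first theorem treats the remaining types.

\begin{thm}[Diameter]\label{thm:diam}
In types C and O,
\[
\diam(G)=2k-\delta_{1,s_1}-\varepsilon,
\]
where $\varepsilon=1$ if the type is O, $N=2n$, and all of $2,\dots,n$ are descents, and $\varepsilon=0$ otherwise.
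\end{thm}

\begin{thm}[Type A Automorphisms]\label{thm:A}
In type A we have $\Aut(G)=\Aut(P)$, unless $N=6$ and $s=(3)$. In that case $|\Aut(G)|=64$ and $|\Aut(P)|=32$.
\end{thm}

(The arXiv version of \cite{GKY} prints the exceptional orders as $32$ and $16$.) If $s=(1)$ then $P$ is a simplex, so we omit this case from the next two theorems.

\begin{thm}[Symplectic Automorphisms]\label{thm:C}
In type C with $s\ne(1)$ we have $\Aut(G)=\Aut(P)$. This group is dihedral of order $8$ if $s=(2)$ or $s=(n)$, and is $\Sigma\times\Z_2^{r_1+1}$ otherwise.
\end{thm}

\begin{thm}[Orthogonal Automorphisms]\label{thm:O}
In type O, let $N\ge7$, $s\neq(1)$ and $(N,s)\ne(7,(2))$. Put $r_2=\min(s_k,\lfloor (N-1)/2\rfloor)$. Then
\[
\Aut(P)\cong
\begin{cases}
\Z_2^{r_2}\rtimes\Z_2&\text{if }s=(n),\\
\Z_2^{n}&\text{if }N=2n\text{ and }s=(n-1,n),\\
\Sigma\times\Z_2^{r_1+r_2}&\text{otherwise,}
\end{cases}
\]
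where in the first case $\Z_2$ reverses the coordinates. Moreover $\Aut(G)\cong\Z_2^e\rtimes\Aut(P)$, where $e$ is the number of the following two conditions that hold:
\begin{enumerate}
\item $k=1$;
\item $N-2s_k\le2$ and $s_{k-1}+s_k\le N-5$.
\end{enumerate}
\end{thm}

Theorem~\ref{thm:O} leaves out fifteen pairs $(N,s)$, namely those with $N\le6$ and the pair $(7,(2))$. We do not treat their automorphisms. Theorem~\ref{thm:diam} does include them.

\begin{example}
If $\lam_1>\dots>\lam_n>0$, the diameter is $2n-1$ for $Sp_{2n}$ and $SO_{2n+1}$, and $2n-2$ for $SO_{2n}$. For $SO_8$ and $\lam=(1,1,1,0)$, the polytope has $8$ combinatorial automorphisms, while its skeleton has $32$.
\end{example}

Section~\ref{sec:prelim} describes vertices and edges by lattice paths. Section~\ref{sec:diam} proves Theorem~\ref{thm:diam} by adapting the constructions of \cite{GKY}. Section~\ref{sec:aut} proves the other three theorems. The facet chains used in \cite{GKY} are not directly visible in the skeleton, so we instead locate one distinguished face inside $G$ and induct on the number of descents.

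\section{Preliminaries}\label{sec:prelim}

\subsection{Gelfand-Tsetlin Polytopes}

\begin{defn}[GT Polytope]
Let $\ell_r$ be $r$, $\lceil r/2\rceil$, $\lfloor r/2\rfloor$ in types A, C, O respectively. Then $\GT_\lam$ is the set of arrays $(z_{r,j})$, for $1\le r\le N$ and $1\le j\le\ell_r$, such that $z_{N,j}=\lam_j$ and
\[
z_{r,j}\ge|z_{r-1,j}|,\qquad z_{r-1,j}\ge|z_{r,j+1}|
\]
whenever both entries exist. All entries are nonnegative, except that in type O the entries $z_{2j,j}$ with $2j<N$ may have either sign.
\end{defn}

For $SO_{2n}$ only $|\lam_n|$ matters, so assuming $\lam_n\ge0$ loses nothing.

We use two standard facts about polytopes. The edges at any vertex span the affine hull. Also, deleting the vertices of a proper face leaves the skeleton connected: take a linear functional minimized exactly on that face and follow increasing edges.

\subsection{Ladder Diagrams}
Ladder diagrams describe the faces of $P$ in type A \cite{ACK} and type O \cite{CK}, and in type A the polytope is a flow polytope \cite{LMS}. We need only the vertices and edges, and we derive them in a form common to all types.

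\begin{defn}[Paths and Trees]
Put $y_i=N-s_i$, and call $t_i=(s_i,y_i)$ the $i$th \emph{terminal}. The \emph{nodes} of the grid $\Gamma$ are the points $(x,y)\in\Z_{\ge0}^2$ weakly southwest of some terminal, subject to $x\le y+1$ in type C and $x\le y$ in type O. The \emph{axis} is the line $x=0$, and the \emph{diagonal} of $(x,y)$ is $y-x$.

A \emph{path} runs in $\Gamma$ from a terminal to the origin by steps $\sL=(-1,0)$ and $\sD=(0,-1)$. In type O the nodes $(j,j+1)$ with $j\ge1$ are \emph{signed}. The step $\sD$ from a signed node comes in two versions $\sD^+$ and $\sD^-$, and a path is forbidden to leave a signed node by the two steps $\sL\sD$.

Two paths \emph{conflict} at a common node if they leave it by different steps. They are \emph{compatible} if they have no conflict. A \emph{tree} is a tuple $(p_1,\dots,p_k)$ of pairwise compatible paths, with $p_i$ starting at $t_i$. Conflicts involving trees are defined in the same way.
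\end{defn}

The \emph{horizontal} path from a terminal runs left to the axis. The \emph{lowest} path steps down, with sign $+$, whenever it can.

\begin{prop}\label{prop:model}
The vertices of $P$ correspond to the trees. Two trees are adjacent if and only if they conflict at exactly one node, with this exception: trees that differ only in the sign at $(j,j+1)$ are not adjacent if they step $\sL$ at $(j-1,j+1)$.
\end{prop}

\begin{proof}
For $z\in P$ and $0\le h<\lam_1$, let $c_r$ count the entries of row $r$ with absolute value greater than $h$. By interlacing, the nodes $(c_r,r-c_r)$ form a lattice path, which starts at $t_i$ when $\lam_{s_i+1}\le h<\lam_{s_i}$. Integrating over $h$ gives a flow on $\Gamma$ that sends $\lam_{s_i}-\lam_{s_i+1}$ units from each $t_i$ to the origin. The steps $\sL$ and $\sD$ at $(c,r-c)$ carry
\begin{equation}\label{eq:flow}
|z_{r,c}|-|z_{r-1,c}|\qquad\text{and}\qquad|z_{r-1,c}|-|z_{r,c+1}|,
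\end{equation}
where $z_{r,0}=\lam_1$ and $z_{r,j}=0$ for $j>\ell_r$.

Let $Q$ be the polytope of nonnegative arrays in $P$. On $Q$ the numbers \eqref{eq:flow} are the slacks of the defining inequalities, and $z_{r,j}$ is the flow through the nodes $(c,r-c)$ with $c\ge j$. So $Q$ is affinely isomorphic to the polytope of all such flows. The dimension of the smallest face containing a flow is the cycle rank of its support, which is the number of nodes where both steps carry flow. In types A and C we have $P=Q$, and the proposition follows.

In type O, call $z_{2j,j}$ \emph{loose} if $|z_{2j,j}|$ is smaller than both $z_{2j+1,j}$ and $z_{2j-1,j-1}$. Equivalently, both steps of the forbidden route $\sL\sD$ from $(j,j+1)$ carry flow. Compare the tight inequalities at $z\in P$ and at $|z|\in Q$. If $z_{2j,j}=0$ is not loose, it has a zero neighbor, and in both polytopes the tight inequalities force the two entries to vanish. If $z_{2j,j}=0$ is loose, it is fixed in $Q$ and free in $P$. Hence the face dimension at $z$ is the face dimension at $|z|$ plus the number of loose zero entries. At a vertex of $Q$ every loose entry is zero. So the vertices of $P$ are the trees, with $\sD^\pm$ recording the sign of $z_{2j,j}$.

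Let $z$ be the midpoint of two trees. If they nowhere have opposite signs, we may assume both lie in $Q$, and adjacency requires exactly one conflict. Conversely, suppose there is exactly one. A loose entry of $z$ would mean that one tree steps $\sL$ at $(j,j+1)$ and the other steps $\sD$ at $(j-1,j+1)$. The latter node is then the conflict. Both trees reach their only conflict by the same steps, so the second tree contains a forbidden route. Thus no entry is loose, and the trees are adjacent.

If the trees have opposite signs at $(j,j+1)$, then $z_{2j,j}$ is loose and can be varied alone. Adjacency then requires that the trees differ only in this sign. In that case the flow of $z$ is theirs with $\sD\sL$ from $(j,j+1)$ replaced by $\sL\sD$. It is a vertex of $Q$ exactly when the trees have no step $\sL$ at $(j-1,j+1)$.
\end{proof}

Let $P_i$ be the polytope with top row $(1^{s_i},0,\dots,0)$. Its skeleton $G_i$ has the paths from $t_i$ as vertices. The decomposition by $h$ shows that $P$ is the Minkowski sum $\sum_i(\lam_{s_i}-\lam_{s_i+1})P_i$. Consequently, compatible paths from some of the terminals always extend to a tree, and every edge of $G_i$ is the image of an edge of $G$.

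We call an edge of $G$ a \emph{move}, and its conflict the \emph{pivot}. A move changes exactly the paths through its pivot. The set of their indices is its \emph{label}. Let $t_i^*$ be the first node at which a path from $t_i$ has a choice. Thus $t_i^*=t_i$, except that $t_k^*=(n-1,n)$ when $t_k=(n,n)$ in type O.

\begin{lem}\label{lem:fork}
At every tree, and for every $i$, there is a move with pivot $t_i^*$.
\end{lem}

\begin{proof}
The trees taking a given step at $t_i^*$ are the vertices in a hyperplane not containing $P$. For a signed node $(j,j+1)$ it is $z_{2j,j}=cz_{2j+1,j}$ with $c\in\{0,\pm1\}$. Otherwise it fixes the value of $z_{N-1,s_i}$. Some edge at the tree leaves this hyperplane.
\end{proof}

To \emph{straighten} a tree at one of its nodes $v$, reroute the paths through $v$ so that they run left from $v$ until they meet the axis or another path, and then follow it. If this would create a forbidden $\sL\sD$, use $\sD^+\sL$ instead. By Proposition~\ref{prop:model}, straightening takes at most one move, whose pivot is the first node where the old route from $v$ steps down. Straightening at $t_i$ changes only $p_i$, and the new $p_i$ depends only on $p_1,\dots,p_{i-1}$.

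\section{Combinatorial Diameter}\label{sec:diam}

In this section the type is C or O. Straightening, zigzag paths, and the idea of tracking the first and last change of each path all come from \cite[Section 3]{GKY}.

\begin{lem}\label{lem:UB}
Any two trees are at distance at most $2k-\delta_{1,s_1}-\varepsilon$.
\end{lem}

\begin{proof}
We make the paths agree one at a time, moving either tree. Once $p_1,\dots,p_{i-1}$ agree, straightening both trees at $t_i$ makes $p_i$ agree. This gives the bound $2k$.

If both trees contain a node $v$ on the line $x=1$, a single move makes their routes from $v$ agree. Indeed, at the first conflict on these routes we replace $\sD$ by $\sL$, or change the sign if the steps are $\sD^+$ and $\sD^-$. When $s_1=1$ we do this with $v=t_1$ and save one move.

Let $\varepsilon=1$, so that one more move must be saved. Suppose first that both trees step $\sL$ at every terminal with $s_i\ge2$. Both then contain $(1,N-2)$, and one move makes the paths from $(2,N-2)$ agree. If $s_1=1$, at most one further move, with pivot $t_1$, makes $p_1$ agree. The other paths cost two moves each.

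Otherwise let $j$ be the largest index such that one of the trees steps $\sD$ at $t_j$. Then $s_j\ge2$ and $j<k$. Treat $p_1,\dots,p_{j-1}$ as in the first two paragraphs, which does not alter the first steps of later paths. The node $v$ below $t_j$ lies on $p_{j+1}$ in both trees. At most one move makes the other tree step $\sD$ at $t_j$ too. Straightening both trees at $v$ then makes $p_j$ and $p_{j+1}$ agree, for three moves instead of four.
\end{proof}

\begin{lem}\label{lem:LB}
Some two trees are at distance at least $2k-\delta_{1,s_1}-\varepsilon$.
\end{lem}

\begin{defn}[Zigzag Pair]
The \emph{zigzag pair} at a node on diagonal $d$ consists of the routes $\sL\sD\sL\sD\cdots$ and $\sD\sL\sD\sL\cdots$, continued until they reach the axis. They use the diagonals $\{d,d+1\}$ and $\{d,d-1\}$ respectively. In type O with $d\in\{1,2\}$ we instead take the lowest route twice, first with all signs $+$ and then with all signs $-$. These two routes use no diagonal above $d$.
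\end{defn}

\begin{proof}[Proof of Lemma~\ref{lem:LB}]
Suppose trees $(h_i)$, $(h'_i)$ and index sets $I,J$ satisfy the following:
\begin{enumerate}
\item $h_i\ne h_i'$ for all $i$;
\item the paths $h_i$, $i\in I$, are disjoint off the axis, as are the paths $h_j'$, $j\in J$;
\item no $h_i$ and $h'_j$ with $i\in I$, $j\in J$ have exactly one conflict.
\end{enumerate}
On a walk from the first tree to the second, mark the first move changing $p_i$ for each $i\in I$, and the last move changing $p_j$ for each $j\in J$. Their pivots lie on $h_i$ and $h_j'$ respectively, so by (2) no move gets two marks of one kind. A move with both kinds would go from a tree containing $h_i$ to a tree containing $h'_j$. Its pivot would be the only conflict of these paths, contrary to (3). The distance is therefore at least $|I|+|J|$.

We choose nodes $v_i=(x_i,y_i)$, and let $h_i,h_i'$ run left from $t_i$ to $v_i$ and then follow the zigzag pair at $v_i$. Take $v_i=t_i$, unless the type is O and $t_k=(n,n)$. In that case consider the maximal run of consecutive descents ending at $n$, and assume for now that it does not contain $1$. Take $x_i=s_i-1$ for the descents in this run and $x_i=s_i$ for the others.

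The diagonals of successive $v_i$ drop by at least $2$, and by exactly $2$ only if $v_{j+1}=v_j+(1,-1)$. In type O all but the last are at least $3$. Hence we obtain two trees, each with its paths disjoint off the axis. Also $h_i$ can meet $h_j'$ off the axis only if $i=j$, or if $i=j+1$ and the drop is $2$. If they do meet, they conflict once on each line $x=1,\dots,x_j$. So we may take $I=\{1,\dots,k\}$ and $J=\{j:x_j\ge2\}$, and $|J|=k-\delta_{1,s_1}-\varepsilon$.

There remains type O with $N=2n$ and $s=(1,\dots,n)$. Use the paths just constructed for the descents $2,\dots,n$. Let $h_1$ be horizontal, and let $h_1'$ step $\sD$ and then follow $h'_2$. Now $I=\{1,\dots,n\}$ and $J=\{3,\dots,n\}$ give the bound $2n-2$.
\end{proof}

Theorem~\ref{thm:diam} follows from Lemmas~\ref{lem:UB} and~\ref{lem:LB}.

\section{Combinatorial and Skeleton Automorphisms}\label{sec:aut}

From now on $N\ge7$ in type O, unless we say otherwise. If $s=(1)$, or if $s=(N-1)$ in type A, then $P$ is a simplex and there is nothing to prove, so we exclude these cases. We construct automorphisms in Section~\ref{sub:gens} and settle $k=1$ in Section~\ref{sub:young}. Sections~\ref{sub:closed} and~\ref{sub:group} carry out the induction.

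\subsection{Automorphisms}\label{sub:gens}

In type O, changing the sign at any one of the $r_2$ signed nodes is a linear automorphism of $P$. We call it a \emph{sign change}.

Let $w=(x,y)$ be a node with $x,y\ge1$, whose diagonal is at least $0$ in type C and at least $3$ in type O. The \emph{swap} $c_w$ acts on paths by exchanging the routes $\sL\sD$ and $\sD\sL$ from $w$. Put $w^-=(x-1,y+1)$ and $w^+=(x+1,y-1)$, and consider the conditions
\[
\text{(a)}\quad x=1\text{ or }w^-\notin\Gamma,\qquad\qquad
\text{(b)}\quad y=1\text{ or }w^+\notin\Gamma.
\]
We call $w$ an \emph{ordinary corner} if both hold. In type O we call $w$ an \emph{exotic corner} if $y-x=3$, (a) holds, (b) fails, and $t_k$ is the only terminal weakly northeast of $w$.

Reading these conditions off the shape of $\Gamma$, the ordinary corners are:
\begin{itemize}
\item the node $(1,1)$, in types A and C;
\item the $r_1$ terminals with $s_i-s_{i-1}\ge2$ and $s_{i+1}-s_i\ge2$;
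\item if $s_1=1$, the nodes $(1,y)$ with $y\ge y_2+2$. Their swaps generate $\Sigma$, which permutes the paths from $t_1$ that do not reach $(1,y_2)$. In type A there is a mirror image of this family if $s_k=N-1$.
\end{itemize}
The exotic corners are $(1,4)$ under condition (1) of Theorem~\ref{thm:O}, and $(y_k-3,y_k)$ under condition (2). In type A, the swaps at corners give the Corner, $k$-Corner and Symmetric Group Symmetries of \cite{GKY}.

\begin{prop}[The Corner Symmetries]\label{prop:corner}
The swap at an ordinary corner lies in $\Aut(P)$. The swap at an exotic corner lies in $\Aut(G)$, but no nonempty product of distinct exotic swaps lies in $\Aut(P)$.
\end{prop}

\begin{proof}
Put $u=(x-1,y)$ and $u'=(x,y-1)$. Under (a) and (b), each of these nodes either offers no choice or can be entered only from $w$. So two paths conflict in $\{w,u,u'\}$ exactly when both contain $w$ and their next two steps differ, and then they conflict there once. Hence $c_w$ preserves the number of conflicts between any two paths. In type O with $y-x=3$, condition (a) alone suffices for this: a path entering $u'$ from $w^+$ must leave by $\sL$, so it conflicts there only with the route $\sD\sD$.

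At an ordinary corner, (a) provides a step used only by paths taking $\sL\sD$ from $w$, and (b) provides such a step for $\sD\sL$. By \eqref{eq:flow} the flows on these two steps are affine functions on $P$, since no entry of variable sign is involved. The swap adds their difference to $z_{x+y-1,x}$. It is thus an affine map permuting the vertices.

At an exotic corner only $p_k$ can reach $w$, $u'$ or $w^+$. So the number of conflicts between trees is preserved. Trees through $w^+$ are fixed, so the exception in Proposition~\ref{prop:model} is also respected. Thus $c_w\in\Aut(G)$.

By (a), the trees avoiding $\sL\sD$ from $w$ form a face. A product of distinct exotic swaps that includes $c_w$ sends this face to the set $W$ of trees avoiding $\sD\sL$ from $w$. We claim that every step used by some tree is used by a tree of $W$. Applying $c_w$ to a tree outside $W$ loses only the two steps of $\sD\sL$. The first is used by a tree taking $\sD\sD$ from $w$, and the second by a tree taking $\sL\sL$ from $w^+$, which proves the claim. On vertices, the slack of each defining linear inequality is a fixed nonnegative combination of the flows on steps, with $\sD^\pm$ counted separately. Therefore $W$ lies in no proper face. Since $W$ omits some tree, it is not a face.
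\end{proof}

We call an automorphism \emph{local} if it is a product of sign changes and swaps at corners. Swaps commute when their unit squares share no side. So the generators commute outside the symmetric group families. The local group is $\Sigma\times\Z_2^{r_1+1}$ in type C and $\Sigma\times\Z_2^{r_1+r_2+e}$ in type O.

In type A, \emph{reflection} in the line $y=x$ preserves supports of flows. It is therefore a combinatorial isomorphism onto the polytope with descents $N-s_i$. This is the Flip Symmetry of \cite{GKY}.

\begin{prop}[The Inversion Symmetry]\label{prop:inv}
In type O with $N=2n$ and $s=(n-1,n)$, there is an involution $\iota\in\Aut(P)$ that commutes with sign changes. It exchanges the trees in which $p_1$ is horizontal with those in which $p_1$ begins with $\sD$.
\end{prop}

\begin{proof}
Discard the constant entries, and put $z'=z_{N-1,n-1}$ and $z''=z_{n+1,1}$. The inequalities among the remaining entries define a cone in which $z''$ is the largest entry. The polytope is cut from this cone by $z'\ge\lam_n$ and $z''\le\lam_1$. The map
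\[
\iota(z)=\frac{\lam_1\lam_n}{z'z''}\,z
\]
is an involution of $P$. It preserves each face of the cone and exchanges the equations $z'=\lam_n$ and $z''=\lam_1$, so it permutes the faces of $P$. The two sets in the statement are the faces $z''=\lam_n$ and $z'=\lam_1$.
\end{proof}

\subsection{Young Diagrams}\label{sub:young}

Let $k=1$, and let $a$ be the first coordinate of $t_1^*$. Encode a path by the Young diagram $\mu$ in which $\mu_i$ counts the steps $\sD$ with $x\ge i$. Write $\mu'$ for the transposed diagram. The diagrams that occur lie inside
\[
\nu=(b^a)\ \text{ in type A},\qquad \nu=(b,b-1,\dots,b-a+1)\ \text{ in types C and O},
\]
where $b=N-s_1$ in types A and C, and $b=N-s_1-1$ in type O. In types A and C all diagrams in $\nu$ occur. In type O, the last cell of each row of $\nu$ carries a sign whenever it lies in $\mu$, and $\mu$ is forbidden if one of these cells can be added to it.

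The conflicts of two diagrams correspond to the edge-connected components of their symmetric difference and to their common cells of opposite sign. In the absence of signs, this is the known description of the edges of an order polytope \cite{HLSS}. The swaps at corners toggle the cells $(1,b)$ and $(a,1)$ in types A and C. In type O they toggle $(1,b-2)$ and $(\min(a,b-2),1)$.

There are further combinatorial automorphisms. If $a=b$, \emph{transposition} permutes the coordinates of $P$. In type A, the complementation $\tau$ in the rectangle and the exchange $\alpha$ of $\emptyset$ and $\nu$ lie in $\Aut(P)$ \cite[Section 4.1]{GKY}. In type C with $a=2$, the polytope is the facet of the type A polytope for $(b,b)$ that omits the full rectangle, so $\alpha\tau$ acts on it.

\begin{prop}[The $3\times3$ Symmetry]\label{prop:xi}
In type A with $\nu=(3,3,3)$, let $\xi$ exchange
\[
2\leftrightarrow222,\qquad3\leftrightarrow322,\qquad11\leftrightarrow33,\qquad111\leftrightarrow331
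\]
and fix all other diagrams. Then $\xi\in\Aut(G)\setminus\Aut(P)$.
\end{prop}

\begin{proof}
Outside these eight diagrams, $(j)$ and $(j,2,2)$ have the same non-neighbors: the diagrams between $21$ and $321$ whose first row is not $j$. The transposed statement also holds. Among the eight, the non-adjacent pairs are those in $\{2,3\}\times\{11,111\}$ and $\{222,322\}\times\{33,331\}$, together with $\{2,322\}$, $\{3,222\}$ and their transposes. This list is invariant, so $\xi\in\Aut(G)$. The smallest face containing the fixed vertices $1$ and $21$ is $\{1,2,11,21\}$, which $\xi$ does not preserve.
\end{proof}

Let $\cR$ be the set of diagrams with at most one row, including $\emptyset=(0)$. Then $|\cR|=b+1$. Let $\cM$ be the set of diagrams whose first row is full, with sign $+$ in type O. Deleting that row identifies $\cM$ with the graph for $(\nu_2,\dots,\nu_a)$. We shall use the following observation and its transpose:
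\begin{equation}\label{eq:rows}
\text{the neighbors in $\cR$ of $\mu\notin\cR$ are its own first row and the $(j)$ with $j<\mu_2$.}
\end{equation}

A \emph{hook} is a nonempty diagram without the cell $(2,2)$. Suppose $a,b\ge2$, with $b\ge4$ in type O. A hook is then a free choice of first row and first column, and the hooks induce the product of complete graphs $K_b\square K_a$. A diagram $\mu$ containing $(2,2)$ is adjacent to $\mu_2\mu_2'$ hooks, namely those whose row and column both obey \eqref{eq:rows}. It follows that the only \emph{universal} vertices, those adjacent to all others, are $\emptyset$ and, in type A, $\nu$.

The smaller shapes of type O with $a\ge2$ have the following vertices, up to signs:
\[
\nu=21:\ \emptyset,21;\qquad \nu=32:\ \emptyset,1,11,3,32;\qquad\nu=321:\ \emptyset,1,3,111,321.
\]
Here the universal vertices are $\emptyset$ and, when $b=3$, also $(1)$.

\begin{lem}\label{lem:rigid}
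For any shape $\nu$ above, including the small ones, suppose $\phi\in\Aut(G)$ preserves the length of the first row of every diagram, and the first column together with any sign. Then $\phi$ is a product of sign changes.
\end{lem}

\begin{proof}
We induct on $a$. The claim is clear for $a=1$, and for $\nu=21$ in type O, where $P$ is a pyramid over a square. Otherwise, after a sign change $\phi$ fixes $\cR$ pointwise. By \eqref{eq:rows} it then preserves $\mu_2$ and the signed first row. By induction we may assume, after further sign changes, that it fixes $\cM$ pointwise.

Given $\mu\notin\cM$, replace its first row by the full row, with sign $+$, to obtain $\kappa$. If $\kappa$ is not forbidden, then $\mu$ is the only neighbor of $\kappa$ with its first row, since that row alone accounts for one conflict. If $\kappa$ is forbidden, then $\mu_1=\mu_2=b-2$. Filling the first two rows of $\mu$ then gives a vertex of $\cM$, and $\mu$ is its only neighbor beginning with $(b-2,b-2)$. In both cases $\phi$ fixes $\mu$.
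\end{proof}

\begin{lem}\label{lem:RM}
Let $a,b\ge2$. An automorphism $\phi$ of $G$ that preserves $\cR$, or preserves $\cM$, is local.
\end{lem}

\begin{proof}
Suppose $\phi(\cR)=\cR$. By \eqref{eq:rows}, $\phi$ preserves $\mu_2$. So for each $c\ge1$ it preserves the set of members of $\cR$ adjacent to all $\mu$ with $\mu_2=c$. This set is $\{(0),\dots,(c-1)\}$ for $c\le b-1$ in types A and C, and for $c\le b-3$ in type O. For $c=b-2$ in type O it is $\{(0),\dots,(b-2)\}$. Thus on $\cR$ the map $\phi$ can only exchange $(b-1)$ and $(b)$ or, in type O, exchange $(b-3)$ and $(b-2)$ and change the sign of $(b)$. After a local automorphism, $\phi$ fixes $\cR$ pointwise.

Now $\phi$ preserves $\mu_1$, and hence the set of diagrams with at most one column. By the transposed argument, on this set it can only exchange $(1^{a-1})$ and $(1^a)$. In type O with $a\ge b-1$, it can instead only exchange $(1^{b-3})$ and $(1^{b-2})$ and change a sign. Since $\emptyset$ and $(1)$ are already fixed, a local automorphism fixing $\cR$ pointwise undoes this. Then $\phi$ preserves first columns, and Lemma~\ref{lem:rigid} applies.

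Suppose $\phi(\cM)=\cM$. The vertex $(b)\in\cM$ and its neighbors outside $\cM$ form $\cR$, so it suffices to arrange that $\phi$ fixes $(b)$. Let $a\ge3$. Then $(b)$ is universal in $\cM$. The only other candidates for its image are $\nu$ in type A, and $(b,1)$ in type O with $b=4$. The first is excluded because it is universal in $G$. The second is returned to $(b)$ by the swap at the cell $(2,1)$, which preserves $\cM$.

If $a=2$, the neighbors of $(b,c)$ outside $\cM$ are the $b-c$ diagrams there with second row as in $(b,c)$, and the $\binom{c+1}2$ diagrams with first row shorter than $c$. Their number $b+\binom c2$ is least exactly for $c\le1$. So the same swap finishes the proof.
\end{proof}

\begin{prop}\label{prop:one}
Let $k=1$, excluding $\nu=(4,3)$ in type O. Then $\Aut(G)$ is generated by the local automorphisms and those of the following that are defined: transposition, $\tau$, $\alpha$, $\alpha\tau$ and $\xi$.
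\end{prop}

\begin{proof}
We may assume $b\ge a\ge2$. If $b=2$, then $P$ is a single or double pyramid over a square, and the claim is immediate. In the other cases we compose a given $\phi$ with the listed maps until it preserves $\cR$, and then apply Lemma~\ref{lem:RM}.

For $\nu=321$ in type O, delete the two universal vertices. Exactly two remaining edges lie in no triangle. They join the two signed versions of $3$ and of $111$. So $\phi$ preserves $\cR$ after a possible transposition. From now on $b\ge3$, and $b\ge4$ in type O.

\textbf{Phase 1: fixing $(1)$.} The non-neighbors of $(1)$ are the \emph{proper hooks}, those containing $21$. They induce $K=K_{b-1}\square K_{a-1}$. So the non-neighbors of $\mu=\phi((1))$ also induce a copy of $K$.

Suppose $\mu$ is a hook. It already has $|K|$ non-neighbors among the hooks, so it is adjacent to every non-hook. Adjacency to $22$ gives $\mu\subseteq21$. Adjacency to $32$ gives $\mu_1=1$, and adjacency to $221$ gives $\mu_1'=1$. The diagram $32$ is unavailable only in type O with $b=4$, and $221$ is unavailable only then or when $a=2$. In those cases the swaps at the cells $(1,2)$ and $(2,1)$, respectively, are local. So we can move $\mu$ to $(1)$.

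Suppose $\mu$ is not a hook and $a=2$. Then $K$ is complete, and the hooks not adjacent to $\mu$ induce $K_{b-\mu_2}\square K_2$. As $\mu$ is not universal, $\mu_2=b-1$. In types A and C, the map $\alpha\tau$ sends $\mu$ to a hook. In type O, $\mu$ has shape $\nu$, and changing both signs gives a non-neighbor in the same orbit. Then some proper hook lies in the orbit of $(1)$. By the previous paragraph this forces $b=4$, which we excluded.

Suppose $\mu$ is not a hook and $a\ge3$. In type A, if $\mu_2=b$ and $\mu_2'=a$, replace $\mu$ by $\tau\mu$, and stop if this is a hook. The rest of this case uses only $a,b\ge3$, so by symmetry between rows and columns we may assume $\mu_2<b$. We derive a contradiction.

Choose a first row of length at least $b-1$ that differs, in length or sign, from that of $\mu$. Place below it each of the five diagrams contained in $21$. These five vertices induce the graph of a pyramid over a square. The first row already gives one conflict with $\mu$, so the apex and at least three vertices of the square are non-neighbors of $\mu$. They induce $K_4$ minus an edge, which is not an induced subgraph of $K$.

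Some of these five diagrams are forbidden in type O with $b=4$. There, if $\mu_1=4$, place below the first row the empty diagram and four full diagrams that differ in the signs of rows $2$ and $3$, and argue as before. If $\mu_1=2$, then $\mu$ is non-adjacent to $4a-2\mu_2'$ hooks. This exceeds $|K|=3(a-1)$ when $\mu_2'=2$. When $\mu_2'=3$ it is at least $|K|$, and a full diagram with the opposite sign in row $3$ is one more non-neighbor.

\textbf{Phase 2: preserving $\cR$.} Now $\phi$ fixes $(1)$ and acts on $K$. After a possible transposition it preserves the two directions of this product. For each vertex other than $(1)$ and the proper hooks, the neighbors in $K$ form a product set. Call its dimensions the \emph{profile} of the vertex. Then $\phi$ preserves profiles. The profile is $(b-1,a-1)$ for $\emptyset$, $(1,a-1)$ for a row, $(b-1,1)$ for a column, and $(\mu_2-1,\mu_2'-1)$ for any other diagram $\mu$. So the rows $(j)$, $j\ge2$, share their profile only with the diagrams $(j,2^{a-1})$. We separate these two families.
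\begin{itemize}
\item In types C and O, or if $a=2$, the columns are the only non-universal vertices of profile $(b-1,1)$. They are adjacent to the second family and not to the first.
\item In type A with $a\ge3$ and $b\ge4$, the row $(j)$ is adjacent to $(\max(j,3),3)$, which has profile $(2,1)$. Every diagram of that profile is incomparable with $(j,2^{a-1})$.
\item In type A with $a=b=3$, the non-edges between profiles $(1,2)$ and $(2,1)$ form two complete bipartite graphs, which $\xi$ exchanges. One of them consists of the rows and columns. We compose with $\xi$ if necessary.
\end{itemize}
Finally $\phi$ fixes $\emptyset$, after composing with $\alpha$ if necessary. Thus $\phi(\cR)=\cR$.
\end{proof}

\subsection{Closed Sets}\label{sub:closed}

Now let $k\ge2$. Call a set of vertices \emph{closed} if each vertex outside it has at most one neighbor in it. A \emph{fiber of $p_i$} is the set of trees with $p_i=u$, for a fixed path $u$.

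Every fiber is closed. Indeed, a move into it must have its pivot at the first conflict of $p_i$ with $u$, and must send every path through that pivot along $u$. In particular, the three edges of any triangle of $G$ have the same label.

In type O with $N=2n$ and $(s_{k-1},s_k)=(n-1,n)$, let $X^*$ be the set of trees stepping $\sD$ at $t_{k-1}$. It is also closed, since that step lands on $p_k$. It is the face $z_{N-1,n-1}=\lam_{n-1}$, which is the GT polytope with the descent $n-1$ deleted.

The trees with $p_j$ horizontal form the face on which $z_{y_j,1}$ takes its minimum value $\lam_{s_j+1}$. Let $X_i$ be the face where $p_1,\dots,p_i$ are horizontal. Put $X=X_1$, which is the GT polytope with descents $(s_2,\dots,s_k)$. By straightening, each vertex of $X_{i-1}\setminus X_i$ has a neighbor in $X_i$. Since $X_{i-1}\setminus X_i$ is connected, we obtain:
\begin{equation}\label{eq:grow}
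\text{a closed set containing $X_i$ and a vertex of $X_{i-1}\setminus X_i$ contains $X_{i-1}$.}
\end{equation}

Below, $G'$ is a second skeleton with the same type, $N$ and $k$ as $G$. Primes refer to $G'$.

\begin{lem}\label{lem:X}
If $\phi:G\to G'$ is an isomorphism, then $\phi(X)$ is one of the following:
\begin{enumerate}
\item an image of $X'$ under $\Sigma'$, and so a fiber of $p_1$;
\item in type A, a set that takes the form (1) after reflection;
\item the set $X'^*$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $H$ be the tree of $G$ with all paths horizontal, and let $B_i$ be the face where all paths other than $p_i$ are horizontal. The neighbors of $H$ are partitioned into the $k$ nonempty connected sets $B_i\setminus\{H\}$. Put $U=\phi(H)$. Labels are constant on triangles, so all moves from $U$ into $\phi(B_i)$ have one label $Y_i$.

By Lemma~\ref{lem:fork}, $U$ has moves with pivots $t_1^*,\dots,t_k^*$. Their labels are $\{1\},\dots,\{k\}$, except that the last is $\{k-1,k\}$ if $U\in X'^*$. These $k$ distinct labels must be $Y_1,\dots,Y_k$ in some order. Let $Y_1$ belong to $t_j^*$. Put $C=X'^*$ if $U\in X'^*$ and $j=k-1$. Otherwise let $C$ be the fiber of $p_j$ through $U$.

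Then $C$ is a proper closed set containing $\phi(B_2),\dots,\phi(B_k)$. Since $B_k=X_{k-1}$, repeated use of \eqref{eq:grow} gives $\phi^{-1}(C)\supseteq X$. One more use gives equality, because $C$ is proper.

It remains to treat the case where $C$ is a fiber $p_j=u$, and we work in $G'$. Every vertex lies in $C$ or has a neighbor there. So every tree has at most one conflict with $u$, and in particular $u$ is universal in $G'_j$.

Suppose $G_j'$ is not complete. Up to reflection, $u$ is horizontal, or else $j=k$ and $u$ is the diagram $(1)$ in the type O shape $321$. If $j\ge2$, take $p_j$ lowest, and let $p_1$ run left to the line $x=1$ and then take the lowest route. These paths are compatible. They conflict with $u$ at $t_j^*$ and on the line $x=1$ respectively, a contradiction. So $j=1$ and $C=X'$.

Suppose $G_j'$ is complete. Up to reflection, $j=1$ and $s_1'=1$. If $u$ reaches $(1,y_2')$, take $p_1$ horizontal, and let $p_2$ run left to that node and leave it differently from $u$. This again gives two conflicts. So $u$ is an image of the horizontal path under $\Sigma'$.
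\end{proof}

For $T\in X$, let $F(T)$ be the set of trees that agree with $T$ except possibly in $p_1$. It consists of $T$ and its neighbors outside $X$, so it is determined by $G$ and $X$. Its size $f(T)$ is the number of paths from $t_1$ compatible with $p_2$. We regard $f$ as a function of the Young diagram of $p_2$.

\begin{lem}\label{lem:f}
Enlarging the diagram of $p_2$ increases $f$ if a cell is added in one of the rows $2,\dots,s_1+1$, and otherwise leaves $f$ unchanged. In particular, $f$ is least exactly when this diagram lies in $\cR$.
\end{lem}

\begin{proof}
A path from $t_1$ has two unsigned choices at every node until it meets $p_2$ or the axis, and no choice afterwards. So $f-1$ counts the initial segments from $t_1$ that avoid $p_2$ and the axis. This count makes sense for forbidden diagrams too. Adding a cell in row $i$ puts one more node strictly to the left of $p_2$, on the line $x=i-1$. Such segments can reach it exactly when $1\le i-1\le s_1$.
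\end{proof}

\subsection{The Automorphism Group}\label{sub:group}

\begin{prop}\label{prop:many}
Let $k\ge2$. Every isomorphism $\phi:G\to G'$ is a local automorphism of $G$, possibly followed by the reflection or the inversion. In particular $s'=s$, up to reflection in type A.
\end{prop}

\begin{proof}
We induct on $N+k$. Reflection and inversion carry local groups to local groups, so we may freely compose $\phi$ with any of these maps.

\textbf{Phase 1: reduction to $\phi(X)=X'$.} This is immediate in cases (1) and (2) of Lemma~\ref{lem:X}. In case (3) with $k=2$, compose with $\iota$. In case (3) with $k\ge3$, induction applied to $X\cong X'^*$ shows that $(s_2,\dots,s_k)$ is $s'$ with $n-1$ deleted. Thus $n-1$ is not a descent of $G$. By Lemma~\ref{lem:X}, $\phi^{-1}(X')$ is then a fiber of $p_1$, so it equals $X$ or is disjoint from it. This is impossible, because $X'$ and $X'^*$ are distinct and intersect.

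Hence we may assume $\phi(X)=X'$. Then $\phi(F(T))=F'(\phi(T))$ for $T\in X$. So the restriction $\bar\phi:X\to X'$ describes the action of $\phi$ on $(p_2,\dots,p_k)$, and $f'\circ\bar\phi=f$.

\textbf{Phase 2: the case with an inversion.} Suppose one of the graphs, say $G'$, has type O with $N=2n$ and $s'=(n-1,n)$. Apply Lemma~\ref{lem:X} to $\phi^{-1}\iota$. Since $\phi^{-1}(X'^*)\ne X$, either $s_1=1$, or $s=s'$ and $\phi(X^*)=X^*$. If $s_1=1$, every $F(T)$ is a clique. But in $G'$ the lowest $p_2$ is compatible with the non-adjacent paths $p_1$ that have diagrams $(2)$ and $(1,1)$. So the second alternative holds.

The complement of $X^*$ is the face $z_{N-1,n-1}=\lam_n$. This is the polytope for $SO_{N-1}$ with descents $(n-2,n-1)$, which has no corners. By induction $\phi$ acts on it by sign changes. Each vertex of $X^*$ is determined by its neighbor in $X$, so $\phi$ is a product of sign changes. We exclude this case from now on. Thus $p_1$ never meets $t_2^*,\dots,t_k^*$, and in type O the diagonal of $t_1$ is at least $3$.

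\textbf{Phase 3: the action on $X$.} Let $\sigma$ be the swap at $(1,4)$ in type O. We reduce to $\bar\phi=\sigma^\eta$, where $\eta\in\{0,1\}$, and $\eta=0$ unless the type is O and $k=2$.

Let $k=2$. By Lemma~\ref{lem:f}, $\bar\phi(\cR)=\cR'$, and comparing sizes gives $s_2=s_2'$. If $X$ is not a simplex, then $\bar\phi$ is local by Lemma~\ref{lem:RM}. Otherwise the type is A and $s_2=N-1$. Then $f((1^j))$ is constant for $j\le1$, strictly increasing for $1\le j\le s_1+1$, and constant afterwards. So $s_1=s_1'$, and $\bar\phi$ is induced by the swap at $(1,1)$ and the mirrored symmetric group family of $G$. This finishes the phase when $X$ is a simplex.

Let $k\ge3$. By induction, $\bar\phi$ is a local map, possibly followed by reflection or inversion. Suppose one of the latter occurs. Reflection requires $s_k\le N-2$, since $s_2'\ge2$. So in either case no corner of $X$ has the form $(1,y_i)$, and the local map fixes the horizontal tree. The image of that tree under $\bar\phi$ then steps $\sD$ at $t_2'$. It therefore does not minimize $f'$, a contradiction. Thus $X=X'$ and $\bar\phi$ is local.

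Now compare the corners of $X$ and $G$. Every generator of the local group of $X$ is also one for $G$, with two possible exceptions. One is $\sigma$, when $k=2$. The other is the swap $c$ at a corner $(x,y_2)$ with $2\le x\le s_1+1$. Both commute with all generators, and all generators other than $c$ preserve $f$.

If $c$ is a generator for $G$ or for $G'$, we can remove it from $\bar\phi$ by composing on that side. Otherwise both $f$ and $f'$ increase when $c$ adds the cell $(x,1)$ to $p_2$. Then $f'\circ c\ne f$, so $c$ does not occur in $\bar\phi$. Removing the remaining generators leaves $\bar\phi=\sigma^\eta$.

\textbf{Phase 4: the action on $p_1$.} The map $\bar\phi$ preserves the steps at $t_2^*,\dots,t_k^*$. So $\phi$ preserves the class of moves with one of these pivots. Such moves keep $p_1$ fixed. They also connect each fiber of $p_1$. Indeed, for $i=2,\dots,k$ in turn, make $p_i$ step down at $t_i^*$ by Lemma~\ref{lem:fork} if it does not already, and straighten at $t_i$. The result depends only on $p_1$.

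Thus $\phi$ maps fibers of $p_1$ to fibers of $p_1$, and induces an isomorphism $\phi_1:G_1\to G_1'$. By the first paragraph of the proof of Proposition~\ref{prop:corner}, $\sigma$ preserves the number of conflicts between any two paths. Hence $\psi=\sigma^\eta\phi_1$ is an isomorphism, and
\begin{equation}\label{eq:compat}
\text{$p$ and $\psi(p)$ are compatible with the same paths from $t_2$.}
\end{equation}

A path has its diagram in $\cM$ when it passes through $(1,0)$ in types A and C, and when it steps $\sD^+$ at $(1,2)$ in type O. If $p$ does so, then so does every compatible path from $t_2$, since the two cannot cross. If $p$ does not, then neither does the path obtained by straightening at $t_2$. So $\psi(\cM)=\cM'$.

Each $\mu\in\cM$ has at least $b$ neighbors outside $\cM$: the rows $(j)$ with $j<\mu_2$, and the $b-\mu_2$ diagrams obtained by changing its first row. The diagram $(b)$ has exactly $b$. Therefore $G_1$ and $G_1'$ have the same $b$, which gives $s_1=s_1'$ and $G=G'$.

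If $s_1=1$, consider the paths from $t_2$ that run left to $(1,y_2)$. A path $p$ through that node is compatible with exactly one of them, which determines $p$. Any other $p$ is compatible with all of them. By \eqref{eq:compat}, $\psi\in\Sigma$, and we may assume $\psi=1$.

If $s_1\ge2$, then $\psi$ is local on $G_1$ by Lemma~\ref{lem:RM}. It is a product of distinct commuting generators, taken from $c_{t_1}$, the swap at $(1,1)$ or $(1,4)$, and the sign changes. Each generator other than $c_{t_1}$ acts at a node $w$ weakly southwest of $t_2$. Choose a path $q$ from $t_2$ that it moves, and a path $p$ that joins $q$ at or before $w$. If this generator occurred in $\psi$, then $\psi(p)$ would conflict with $q$ at $w$, contrary to \eqref{eq:compat}. So $\psi\in\{1,c_{t_1}\}$.

If $s_2-s_1\ge2$, then $t_1$ is a corner of $G$, and we may assume $\psi=1$. Suppose $s_2-s_1=1$ and $t_2$ is not signed. Let $q$ begin with $\sL\sD$, and let $p$ begin with $\sL\sD$ and then run left. Then $q$ is compatible with $p$ but not with $c_{t_1}(p)$, so again $\psi=1$.

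\textbf{Phase 5: the remaining swaps.} We have reduced to $\phi=1$, except in type O with $k=2$. There $\phi$ could still be a product of the swaps at $(1,4)$ and, if $t_2$ is signed, at $t_1$, applied to both paths. Suppose the swap at one such node $w=(x,x+3)$ occurs. Take $p_2$ lowest, so that it passes through the signed node $(x+1,x+2)$. Let $p_1$ run left and then down to $w$, take $\sL\sD$ from $w$, and then run left to the axis.

By Proposition~\ref{prop:model}, changing the sign at $(x+1,x+2)$ is a move. Its image is not a move, because the image of $p_1$ steps $\sL$ at $(x,x+2)$. This contradiction shows that $\phi=1$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:A}, \ref{thm:C} and \ref{thm:O}]
Propositions~\ref{prop:one} and~\ref{prop:many} give generators of $\Aut(G)$.

In type A, all generators except $\xi$ are combinatorial. For $N=6$ and $s=(3)$, the combinatorial ones generate a group of order $32$ by \cite[Theorem 1.2]{GKY}. The involution $\xi$ commutes with each of them, as one sees from its four exchanges. With Proposition~\ref{prop:xi}, this proves Theorem~\ref{thm:A}.

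In type C, all generators are combinatorial. The local group is everything unless $s=(2)$ or $s=(n)$. In those cases $\alpha\tau$ or transposition exchanges the two swaps, giving the dihedral group of order $8$. When $n=2$, this is the symmetry group of a pyramid over a square. This proves Theorem~\ref{thm:C}.

In type O, the exotic swaps generate a normal subgroup $\Z_2^e$, which meets $\Aut(P)$ trivially by Proposition~\ref{prop:corner}. All other generators are combinatorial, so they generate $\Aut(P)$. They are the ordinary swaps and the sign changes, together with transposition when $s=(n)$, and with $\iota$ when $N=2n$ and $s=(n-1,n)$. In these last two cases there are no ordinary corners. Transposition reverses the order of the sign changes, and $\iota$ commutes with them. This proves Theorem~\ref{thm:O}.
\end{proof}

\end{document}
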